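# A short proof of the Newton-polytope formula for the Jelonek set

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hilany described the non-properness set of a $T$-boundary generic polynomial map $K^n\to K^n$, $K=\mathbb C$ or $\mathbb R$, through the faces of its Newton polytopes. We give a short proof by reducing the problem at each boundary point to one scalar equation. Over $\mathbb C$ this proves the full theorem, with a necessary correction to the list of faces. Over $\mathbb R$ the theorem is false as stated. We prove a face formula outside one explicit configuration, and show that in this configuration face data do not even decide properness.

## 1. Introduction

The *Jelonek set* $S_f$ of a polynomial map $f:K^n\to K^n$ is the set of limits of $f(x)$ along sequences with $|x|\to\infty$. It is closed.

**Known results.** Jelonek [J1] showed that for a dominant complex map $S_f$ is empty or a hypersurface, and computed it by elimination. He studied the real case in [J2].

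The main theorem of El Hilany [E1, Theorem 1.1, made explicit in §5.3] states that, for a $T$-boundary generic ($T$-BG) map, $S_f$ can be computed from the data of $f$ at faces of its Newton polytopes. The argument [E1, §§2–5] uses Bernstein's theorem, an auxiliary toric non-properness set, Puiseux deformations and a case analysis of multiplicities.

Two later papers treat other classes of maps. In [E2, §2], resultants and Bernstein's theorem give a face formula over algebraically closed fields of characteristic zero. The hypothesis there excludes the non-transversal face systems allowed in [E1]. El Hilany and Tsigaridas [ET] treat all dominant maps over both fields, but only for $n=2$. I know of no other proof for $T$-BG maps.

**What is new.**

1. We prove an explicit face formula (Theorem 2) by one argument for both fields. It uses only curve selection, the implicit function theorem and winding numbers. No result of [E1] is used.
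2. We deduce the formula of [E1] for every complex $T$-BG map, and for real ones under an explicit condition that is automatic for $n=2$ (Corollary 3). The "non-basic" faces of [E1] must be replaced by the faces at infinity defined below (Example C).
3. The unrestricted real statement cannot be proved, because it is false (Examples A and B).

The formula in Corollary 3 is El Hilany's. Reading a face from the leading terms of an arc is classical [B, NZ]. The division in Case 2 below is the usual device of bifurcation theory [CR]. The winding numbers in Case 3 are those used for amoebas in [FPT].

## 2. Statement

Write $T_m=(K^*)^m$ and $[n]=\{1,\dots,n\}$. As in [E1], assume $\det Df\not\equiv0$ and $f(0)\in T_n$. The Newton polytope $\Delta_i$ of $f_i$ then has $0$ as a vertex, and $\Delta=\Delta_1+\dots+\Delta_n$ has dimension $n$.

### Faces and coordinates

A nonzero $\alpha\in\mathbb R^n$ *selects* the proper face $\gamma=\gamma_1+\dots+\gamma_n$ of $\Delta$ on which $\langle\alpha,\cdot\rangle$ is minimal. Call $\gamma$ a *face at infinity* if it is selected by some $\alpha$ with a negative coordinate (compare [ET, E2]). Put
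$$m=\dim\gamma,\qquad r=n-m,\qquad I=\{i:0\notin\gamma_i\}.$$
The face is *semi-origin* if $I\ne[n]$.

Choose a basis $e_1,\dots,e_n$ of $\mathbb Z^n$ whose first $m$ vectors are parallel to $\gamma$. The monomials $x^{e_j}$ form coordinates $(z,w)\in T_m\times T_r$ on $T_n$. Choose vertices $v_i$ of $\gamma_i$, with $v_i=0$ for $i\notin I$, and expand
$$G_i:=x^{-v_i}\bigl(f_i(x)-y_i\bigr)=F_i(z)-\varepsilon_i y_i+\sum_{b\in E}G_{i,b}(z,y)\,w^b. \tag{1}$$
Here $E\subset\mathbb Z^r\setminus\{0\}$ is finite, $\varepsilon_i=0$ for $i\in I$, and $\varepsilon_i=1$ otherwise. The Laurent polynomial $F_i$ is $x^{-v_i}$ times the truncation of $f_i$ to $\gamma_i$. The coefficient $G_{i,b}$ depends on $y$ only through $y_i$, affinely, and only if $i\in I$.

The exponents $b$ that occur generate the cone of $\Delta$ transverse to $\gamma$. This cone is pointed and $r$-dimensional, and its rays correspond to the $(m+1)$-faces containing $\gamma$. Let $B$ be the set of primitive generators of these rays. Adding zero terms, we assume $B\subset E$.

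For $J\subset[n]$, $b\in B$ and a common zero $p\in T_m$ of the $F_j$, $j\in J$, form the $|J|\times(m+1)$ matrix
$$M_{J,b}(p,y)=\bigl(\,dF_j(p)\ \big|\ G_{j,b}(p,y)\,\bigr)_{j\in J}.$$
Changing the basis or the vertices only multiplies it by invertible matrices.

### The hypothesis

The coordinates are *chain coordinates* if there is a full flag of faces $\gamma^0\subset\dots\subset\gamma^n=\Delta$ with $\gamma^0=\sum v_i$, $\gamma^m=\gamma$ and
$$\gamma^j-\gamma^0\subset\operatorname{cone}(e_1,\dots,e_j)\quad\text{for all }j.$$
The $G_i$ are then polynomials. The map is **$T$-BG** [E1, §3.3] if, for every $\gamma$ and $J$, in chain coordinates, the polynomials $G_j|_{y=0}$, $j\in J$, have independent differentials at their common zeros in $T_m\times\{0\}$. For $m=0$ this is vacuous.

As in the proofs of [E1, §§4–5], the chain coordinates are arbitrary. Section 6 discusses imposing the condition in just one chart per face.

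**Lemma 1.** *The map $f$ is $T$-BG if and only if*
$$\operatorname{rank}M_{J,b}(p,0)=|J|\quad\text{for all }\gamma,J,b,p\text{ as above}. \tag{G}$$

*Proof.* In chain coordinates, the first $m+1$ columns of the Jacobian at $(p,0)$ form $M_{J,b}(p,0)$, where $b$ corresponds to $\gamma^{m+1}$. So (G) implies $T$-BG.

Conversely, given $b$, choose a flag with that $\gamma^{m+1}$. Let $\gamma^0$ minimize a generic positive linear form on $\gamma$, so that $v_i=0$ for $i\notin I$. Take a lattice basis adapted to the flag, with $e_j$ on the side of $\gamma^j$. Successively subtracting large multiples of $e_1+\dots+e_{j-1}$ from $e_j$ gives chain coordinates.

Now replace $e_j$ by $e_j-e_{m+1}$ for $j\ge m+2$. These are still chain coordinates, and every term of $G_i$ involving $w$ is divisible by $w_1$. So all Jacobian columns after the first $m+1$ vanish at $(p,0)$, and $T$-BG gives (G). ∎

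### The formula

Define
$$V_\gamma=\{p\in T_m:F_i(p)=0\text{ for }i\in I\},\qquad A_p=\{y\in K^n:y_i=F_i(p)\text{ for }i\notin I\}.$$
Call $p\in V_\gamma$ an *excess point* if the local dimension of $V_\gamma$ at $p$ exceeds $m-|I|$. Put
$$L_p=\begin{cases}\{y\in A_p:\operatorname{rank}M_{I,b}(p,y)<|I|\}&\text{if $\gamma$ is a facet and $p$ is excess,}\\ A_p&\text{otherwise.}\end{cases}$$
In the first line, $b$ is the only element of $B$.

Call $p$ *exceptional* if $K=\mathbb R$, $p$ is excess, $r\ge2$, and all vectors of $B$ are congruent modulo $2$.

**Theorem 2.** *Let $f$ be $T$-BG. With $\gamma$ ranging over the faces at infinity and $p$ over $V_\gamma$,*
$$\bigcup_{p\text{ not exceptional}}L_p\ \subset\ S_f\ \subset\ \bigcup_pL_p .$$
*In particular $S_f=\bigcup_pL_p$ for every complex $T$-BG map, and for every real one without exceptional points.*

The sets $L_p$ use only the coefficients on $\gamma$ and, for a facet, those in the adjacent lattice layer. These are the data used in [E1]. Eliminating $p$ gives equations, together with inequalities over $\mathbb R$.

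To recover the form given in [E1], put $X_\gamma=\bigcup_{p\in V_\gamma}A_p$ for semi-origin $\gamma$. These are the "parametrized" and "lifted" sets of that paper. For $I=[n]$, use chain coordinates and put
$$JH_\gamma=\Bigl\{y:\det\frac{\partial G}{\partial(z,w)}(p,0,y)=0\text{ for some }p\in V_\gamma\Bigr\}.$$

**Corollary 3 (El Hilany's formula).** *For every complex $T$-BG map,*
$$S_f=\bigcup_{\gamma:\ I\ne[n]}X_\gamma\ \cup\bigcup_{\gamma:\ I=[n]}JH_\gamma, \tag{2}$$
*where $\gamma$ ranges over the faces at infinity. Each $JH_\gamma$ is a finite union of hyperplanes. The same holds for a real $T$-BG map with no exceptional point and no excess point on a semi-origin facet.*

The real condition holds whenever every semi-origin $V_\gamma$ is empty or has the expected dimension $m-|I|$. This is automatic for $n=2$, since then $|I|\le1$.

## 3. Proof of Theorem 2

Write $u(w)=(w^b)_{b\in E}$. By (1), we may regard $G_i$ as a function of $(z,u,y)$, with $u\in K^E$ an independent variable.

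### Step 1. Every limit comes from a face

The curve selection lemma [BCR, Proposition 8.1.13] says that if $a$ lies in the closure of a semialgebraic set, then there is a real-analytic arc $\phi$ with $\phi(0)=a$ that lies in the set for small $t>0$.

Let $y\in S_f$. Since $T_n$ is dense in $K^n$, the lemma applies to $\{(x/|x|^2,f(x)):x\in T_n\}$ at $(0,y)$. It gives an arc
$$x_j(t)=\xi_jt^{\alpha_j}(1+o(1)),\qquad \xi_j\ne0,$$
with $f(x(t))\to y$ and some $\alpha_j<0$. Let $\gamma$ be the face selected by $\alpha$. Along the arc, $z$ tends to a point $p\in T_m$ and $u(w)\to0$. Passing to the limit in $G_i(z,u(w),f(x))=0$ gives $p\in V_\gamma$ and $y\in A_p$.

This proves the upper inclusion except at excess points of facets, which are treated in Case 2 below.

### Step 2. A criterion for the converse

Fix a face $\gamma$ at infinity, $p\in V_\gamma$ and $y^0\in A_p$. Suppose we can find solutions of
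$$G_i(z,u(w),y)=0\quad(i\in I),\qquad w\in T_r,\qquad (z,u(w),y)\to(p,0,y^0). \tag{3}$$
Then $f(x)\to y^0$, because $f_i(x)=y_i$ for $i\in I$ and $f_i(x)\to F_i(p)$ for $i\notin I$.

If $i\in I$, then $x^{-v_i}$ is a monomial in $z$ times some $w^b$ with $b\in E$. So it tends to $0$, which forces $|x|\to\infty$. Hence (3) implies $y^0\in S_f$ whenever $I\neq\emptyset$.

Suppose first that the $dF_i(p)$, $i\in I$, are independent, allowing $I=\emptyset$. Take $\alpha$ selecting $\gamma$ with a negative coordinate, and set $w_j=t^{\langle\alpha,e_{m+j}\rangle}$ and $y=y^0$. As $t\downarrow0$, the implicit function theorem gives $z(t)\to p$ solving (3). Each $|x_j|$ has order $t^{\alpha_j}$, so $|x|\to\infty$. Thus $A_p\subset S_f$. Such a point $p$ is not excess.

### Step 3. Reduction to one equation

Otherwise, by (G), the $dF_i(p)$, $i\in I$, have rank exactly $|I|-1$. Let $\sum_{i\in I}\lambda_i\,dF_i(p)=0$ be the relation among them, with $\lambda_k=1$ for some $k$. Put
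$$\ell_b(y)=\sum_{i\in I}\lambda_iG_{i,b}(p,y).$$
For $b\in B$, the matrix $M_{I,b}(p,y)$ drops rank exactly when $\ell_b(y)=0$. So $\ell_b(0)\ne0$ by (G). The affine function $\ell_b$ involves only the coordinates that are free on $A_p$. It is therefore nonzero on a dense open subset of $A_p$.

By the implicit function theorem, the solutions of $G_i=0$, $i\in I\setminus\{k\}$, near $(p,0,y^0)$ are given by an analytic map $z=\zeta(s,u,y)$. Here $s$ consists of $m-|I|+1$ of the coordinates of $z-p$. The remaining equation is
$$h(s,u,y):=\sum_{i\in I}\lambda_iG_i\bigl(\zeta(s,u,y),u,y\bigr)=0 .$$
At $u=0$ none of these equations involves $y$. This fact and the chain rule give
$$h(s,0,y)=h_0(s),\qquad h_0(0)=0,\qquad \frac{\partial h}{\partial u_b}(0,0,y)=\ell_b(y). \tag{4}$$
The zeros of $h_0$ parametrize $V_\gamma$ near $p$. Hence $p$ is excess exactly when $h_0\equiv0$.

For each $b\in B$ there is $\beta\in\mathbb Z^r$ with
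$$\langle\beta,b\rangle=1,\qquad\langle\beta,c\rangle\ge2\quad(c\in E\setminus\{b\}). \tag{5}$$
Indeed, take an integral form equal to $1$ on the primitive vector $b$. Add a large multiple of an integral form that vanishes on $b$ and is positive on the cone off the ray of $b$.

Substituting $w=t^\beta$ turns $h$ into an analytic function $H(s,t,y)$ with
$$H(s,0,y)=h_0(s),\qquad \partial_tH(0,0,y)=\ell_b(y).$$

### Step 4. Solving the equation

**Case 1: $p$ is not excess.** Suppose $\ell_b(y^0)\ne0$, and solve $H(s,t,y^0)=0$ for $t=t(s)$ with $t(0)=0$. There are points $s\to0$ with $h_0(s)\neq0$, and at these $t(s)\ne0$. This gives (3). Such $y^0$ are dense in $A_p$ and $S_f$ is closed, so $A_p\subset S_f$.

**Case 2: $p$ is excess and $r=1$.** Here $w=t^{\pm1}$, so the substitution loses no solutions. Since $h_0\equiv0$,
$$H=tH_1,\qquad H_1(0,0,y)=\ell_b(y).$$
Solutions of (3) satisfy $H_1=0$, so they force $\ell_b(y^0)=0$. Applied to the arc of Step 1, this completes the upper inclusion.

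Conversely, let $\ell_b(y^0)=0$. Since $\ell_b(0)\ne0$, the affine function $\ell_b$ has nonzero differential. The implicit function theorem solves $H_1(0,t,y)=0$ by some $y(t)\to y^0$. This gives (3), so $L_p\subset S_f$.

**Case 3: $p$ is excess but not exceptional, and $r\ge2$.** Choose distinct $b,b'\in B$, incongruent modulo $2$ if $K=\mathbb R$. Choose $\beta,\beta'$ for them as in (5). By density we may assume $\ell_b(y^0)\ell_{b'}(y^0)\ne0$.

Let $\Omega=\{\omega\in K^r:|\omega_j|=1\text{ for all }j\}$. For small $t>0$ and $\mu$ on the segment $[\beta,\beta']$, put
$$\varphi_\mu(\omega)=t^{-1}h\bigl(0,u(\omega t^\mu),y^0\bigr),\qquad \omega t^\mu=(\omega_jt^{\mu_j})_j .$$
This is defined, because every coordinate of $u(\omega t^\mu)$ has modulus at most $t$. By (4) and (5), uniformly on $\Omega$,
$$\varphi_\beta(\omega)=\ell_b(y^0)\,\omega^b+O(t),\qquad\varphi_{\beta'}(\omega)=\ell_{b'}(y^0)\,\omega^{b'}+O(t).$$

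If no $\varphi_\mu$ had a zero, the two leading terms would be homotopic as maps $\Omega\to K^*$. Over $\mathbb C$, winding numbers would give $b=b'$. Over $\mathbb R$, signs would give $b\equiv b'\pmod 2$. Both are excluded.

So for each small $t$ there is a zero $w=\omega t^\mu$. These zeros give (3), and $A_p\subset S_f$. This proves Theorem 2. ∎

## 4. Proof of Corollary 3

Let $I=[n]$ and $p\in V_\gamma$. Condition (G) forces $n\le m+1$, so $\gamma$ is a facet and $p$ is isolated in $V_\gamma$. The point is excess, since $m-|I|=-1$. The matrix $M_{I,b}(p,y)$ is the Jacobian in the definition of $JH_\gamma$. Hence $JH_\gamma=\bigcup_pL_p$, and each $L_p=\{\ell_b=0\}$ is a hyperplane or empty.

The function $\ell_b$ can depend on $y$ only if the origin is at lattice distance one from the supporting hyperplane of some $\gamma_i$. So only the "almost semi-origin" faces of [E1] contribute here.

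This proves the real statement. Over $\mathbb C$ it remains to show that a semi-origin facet $\gamma$ has no excess point.

Suppose $V_\gamma$ has a component $W$ of dimension $d\ge n-|I|\ge1$. We use the projective toric variety of the polytope $\gamma$ [F]. It is a union of tori $O_\delta$ of dimension $\dim\delta$, one for each face $\delta\subset\gamma$, and the complement of $O_\gamma$ is the support of an ample divisor. Therefore $\overline W\cap O_\delta$ has dimension $d-1$ for some $\delta\subsetneq\gamma$.

The $\delta$-truncations of the $f_i$, $i\in I$, vanish on this set. By (G) their differentials have rank at least $|I|-1$, so
$$n-|I|-1\le d-1\le\dim\delta-|I|+1 .$$
Thus $\delta$ is a facet of $\gamma$, and $O_\gamma\cup O_\delta\cong T_{n-2}\times\mathbb C$.

In this chart, the Jacobian of the equations of $V_\gamma$ at a point of $\overline W\cap O_\delta$ is the matrix in (G) for the face $\delta$ and the ray given by $\gamma$. It has rank $|I|$. Hence $d\le n-1-|I|$, a contradiction. ∎

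## 5. The corrections are necessary

Condition (G) is automatic wherever the vanishing truncations have independent differentials on $T_n$. We use this to check the examples.

### Example A. Over $\mathbb R$, face data do not determine $S_f$

For $N\ge1$ put
$$P=(x_1-1)(x_2x_3)^{2N+1},\qquad R=(1+x_1^{2N})(1+x_2^{2N}+x_3^{2N}),$$
$$f^c=\bigl(P-1,\ \ P+R-c\,(x_1x_2x_3)^N,\ \ 1+x_1\bigr).$$
The Jacobian determinant is a nonzero constant times $P\,(1+x_1^{2N})(x_2^{2N}-x_3^{2N})/(x_2x_3)$.

*The coefficient $c$ lies on no proper face.* The point $(N,N,N)$ is the centre of the rectangle $[0,2N]\times[(2N,0),(0,2N)]\subset\Delta_2$. The points $0$ and $(0,2N,2N)$ of $\Delta_2$ lie on opposite sides of its plane. So $(N,N,N)$ is interior to $\Delta_2$, and its distance from the boundary grows linearly with $N$.

*Every $f^c$ is $T$-BG.* Let $P',R'$ be the truncations of $P,R$ for some $\alpha\neq0$. Then $R'>0$ on $T_3$. A zero of a truncation of $f_1$ or $f_2$ solves one of three mutually exclusive equations:
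$$P'-1=0,\qquad P'+R'=0,\qquad P'=0 .$$
The operator $D=x_2\partial_2+x_3\partial_3$ satisfies $DP'=(4N+2)P'$ and $DR'\le2NR'$. So the first two equations have nonzero $D$-derivative at their solutions, whereas $D(1+x_1)=0$. The third requires $P'=P$ and $x_1=1$, where $dP\ne0$ and $1+x_1\ne0$.

The differentials are therefore independent unless both $f_1$ and $f_2$ truncate to $P$. This happens on a single edge of $\Delta$. There $p=1$, $B=\{(-1,-2N-1),(-2N-1,-1)\}$, and for both rays
$$M_{\{1,2\},b}(p,0)=\begin{pmatrix}1&0\\1&2\end{pmatrix}.$$
So (G) holds. The point $p$ is exceptional.

*Properness depends on $c$.* The map $f^0$ is proper, since $f_3$ bounds $x_1$ and $f_2-f_1=1+R$ bounds $x_2,x_3$. But $f^4(1,t,t)=(-1,2,2)$ for all $t$.

Thus $S_{f^0}=\emptyset\ne S_{f^4}$. For large $N$ these two maps have the same coefficients within any prescribed distance of the proper faces. This refutes the real case of [E1, Theorem 1.1].

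### Example B. Over $\mathbb R$, formula (2) can fail on a facet

Let $q=(x_1-2)^2+(x_2-2)^2-1$ and
$$f=(1+x_3q,\ 1-x_1x_3q,\ 1+x_2).$$
We check (G) for each $\alpha\neq0$.

- If $(\alpha_1,\alpha_2)\ne0$, the truncation $q'$ has no zero in the real torus. Then $x_3q'$, $x_1x_3q'$, $x_2$ are coordinates on $T_3$, and (G) follows.
- For $\alpha=(0,0,1)$, only $1+x_2$ can vanish.
- For $\alpha=(0,0,-1)$ and $y=0$, we get $G=(q+w,\,-q+w/x_1,\,1+x_2)$. On the circle $q=0$ we have $dq\ne0$ and $x_1,x_2>0$, so (G) holds.

The last facet has $X_\gamma=\mathbb R^2\times[2,4]$. This contains $(2,1,3)$, which is not in $S_f$, because $f(x)\to(2,1,3)$ forces $x\to(0,2,1/3)$. Theorem 2 gives the correct set for this map.

### Example C. The list of faces

The formula in [E1] describes $S_f\setminus\{f(0)\}$ and omits all "basic" faces, meaning those inside a coordinate hyperplane. Every non-basic face is at infinity, but the converse fails.

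Over either field, take $f=(1+x_1,\,1+x_1x_2,\,1+x_3)$. It is $T$-BG because its three nonconstant monomials are coordinates on $T_3$. The arc $(t,1/t,0)$ shows that $(1,2,1)\in S_f$.

Here $V_\gamma=\emptyset$ unless $I=\emptyset$. In that case $y_3=1$ forces $\gamma_3=\{0\}$, so $\gamma$ is basic. The printed union therefore misses $(1,2,1)$.

## 6. Genericity in only one chart

This section is not needed above. Suppose the $T$-BG condition is imposed in only one system of chain coordinates for each face. Then (2) fails even over $\mathbb C$.

Take the automorphism
$$f=(1+x_1+x_2,\ 1+x_2+(x_1+x_2)^2,\ 1+x_3).$$
The standard charts of $\mathbb P^2\times\mathbb P^1$ provide chain coordinates. In them the three zero sets cross normally, since the line and the smooth conic meet at two distinct points. Yet $\alpha=(-1,-1,0)$ gives $X_\gamma=\{y_3\ne1\}$, while $S_f=\emptyset$.

This example violates the dimension formula for $V_\gamma$ asserted in [E1, §5.1]. Over $\mathbb C$ that is the only obstruction.

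**Proposition 4.** *Let $K=\mathbb C$. Assume genericity in one chain chart for each face, and $\dim V_\gamma<n-|I|$ for every semi-origin face. Then (2) holds, with $JH_\gamma$ computed in these charts.*

*Proof.* Let $Y$ be the projective toric variety of $\Delta$. The $n$ equations $G_i=0$ define $Z\subset Y\times\mathbb C^n$, and every component of $Z$ has dimension at least $n$.

Over $T_n$, the set $Z$ is the graph $\Gamma$ of $f$. Over $O_\gamma$ it is $\{(p,y):p\in V_\gamma,\ y\in A_p\}$, which has dimension less than $n$ if $\gamma$ is semi-origin. Hence
$$Z=\overline\Gamma\cup(Q\times\mathbb C^n),$$
where the finite set $Q$ is the union of the $V_\gamma$ with $I=[n]$. By Steps 1 and 2, which do not use (G), it remains to show for $p\in Q$ that $(p,y)\in\overline\Gamma$ exactly when the Jacobian determinant vanishes at $(p,0,y)$.

That determinant is nonzero for $y=0$. So each unit vector occurs as an exponent of $w$, and the chart $T_m\times\mathbb C^r$ is open in $Y$. Now $(p,y)\notin\overline\Gamma$ means that $p$ is the only solution near $p$ for all parameters near $y$. If the determinant is nonzero at $y$, this holds by the implicit function theorem. Conversely, if it holds, conservation of multiplicity shows that $p$ has the same multiplicity at $y$ as at generic nearby parameters, namely one. ∎

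## References

- [B] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975).
- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [CR] M. G. Crandall, P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).
- [E1] B. El Hilany, *Describing the Jelonek set of polynomial maps via Newton polytopes*, arXiv:1909.07016 (2019). All comments refer to the version stated for $T$-BG maps.
- [E2] B. El Hilany, *The tropical non-properness set of a polynomial map*, arXiv:2207.00989.
- [ET] B. El Hilany, E. Tsigaridas, *Computing the non-properness set of real polynomial maps in the plane*, arXiv:2101.05245.
- [F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
- [FPT] M. Forsberg, M. Passare, A. Tsikh, *Laurent determinants and arrangements of hyperplane amoebas*, Adv. Math. 151 (2000).
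- [J1] Z. Jelonek, *The set of points at which a polynomial map is not proper*, Ann. Polon. Math. 58 (1993).
- [J2] Z. Jelonek, *Geometry of real polynomial mappings*, Math. Z. 239 (2002).
- [NZ] A. Némethi, A. Zaharia, *On the bifurcation set of a polynomial function and Newton boundary*, Publ. RIMS 26 (1990).
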